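\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{\Large Rademacher processes of minorants\\ and the best possible bounds on the risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, up to a numerical constant, all penalties $p$ for which the risk bound $Pf\le P_nf+p(f)$ holds uniformly over a given class of functions, for a given distribution and a given sample size. Such a bound holds if and only if the functions have minorants for which the penalty dominates the sum of the approximation error and the Rademacher process. No boundedness, symmetry or entropy condition is required. This is a finite sample form of the theorem of Vapnik and Chervonenkis on one-sided uniform convergence. In concept learning we deduce that local Rademacher norms of minorants determine the largest risk of nearly consistent estimates, over the distributions whose densities with respect to a given one are bounded above and below.
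\end{abstract}

\section{Minorants and bounds on the risk: main results}

Let $X_1,\dots,X_n$ be independent observations with a common law $P$ on a measurable space $(S,\mathcal A)$, let $P_n$ be their empirical measure, and let $\F$ be a countable class of $P$-integrable functions. We regard $f\in\F$ as the loss of a prediction rule, so that $Pf$ is its \emph{risk} and $P_nf$ its training error. In \emph{function learning} a $[0,1]$-valued target is observed at the sample points, and the loss of a rule is its absolute difference from the target. Then the losses take values in $[0,1]$ and $0\in\F$. In \emph{concept learning} they are indicators. An estimate $\hat f\in\F$ is \emph{consistent} if $P_n\hat f=0$.

A bound on the risk that applies to all estimates usually has the form
\begin{equation}\label{bound}
Pf\le P_nf+p(f)\quad\text{for all }f\in\F,
\end{equation}
where $p:\F\to\mathbb R$ is a \emph{penalty}. Constant penalties give global bounds, the penalties $\lambda Pf+r$ give local bounds, and penalties that are constant on each of several models give structural risk minimization. The amount by which (\ref{bound}) fails in the mean is
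$$
\Delta_n(\F,p):=\E\sup_{f\in\F}\bigl[(P-P_n)f-p(f)\bigr].
$$
Let $\eps_1,\dots,\eps_n$ be random signs independent of the sample, and let
$$
R_n:=\frac1n\sum_{i=1}^n\eps_i\delta_{X_i},\qquad
\bar R_n:=\frac1n\sum_{i=1}^n\eps_i(\delta_{X_i}-P)
$$
be the Rademacher process and its centered version.

Koltchinskii and Panchenko \cite{KP} observed that distribution-free bounds can be far from the truth for a particular $P$. They bounded the risk of consistent estimates by local norms of $R_n$, and showed in examples that this gives nearly optimal rates. The method became a general theory in \cite{BBM,K06}. Our subject is the converse question: \emph{for given $\F$, $P$ and $n$, which bounds are true, and can Rademacher processes prove all of them?}

The Rademacher process of $\F$ itself cannot. Let $P$ be uniform on $[0,1]$, and let $\F$ consist of the indicators of finite unions of rational intervals of total length at most $u$. No risk exceeds $u$, yet $\E\sup_fR_nf=1/2$ for every $n$. The reason is that $R_n$ measures deviations of $P_n$ in both directions, while (\ref{bound}) involves only one.

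There is a simple remedy. Call a map $f\mapsto g_f\in L_1(P)$ a \emph{minorization} of $\F$ if $g_f\le f$ for all $f$. Then $(P-P_n)f\le P(f-g_f)+(P-P_n)g_f$, and the usual symmetrization of the last term gives the following.

\begin{proposition}\label{easy}
For every penalty and every minorization,
$$
\Delta_n(\F,p)\le\E\sup_{f\in\F}\bigl[P(f-g_f)+2\bar R_ng_f-p(f)\bigr].
$$
\end{proposition}

The choice $g_f=f$ is the Rademacher method, and finitely many minorants give the method of bracketing. Truncations give the small-ball method \cite{KM,Men}. Minorants also appear in the theorem of Vapnik and Chervonenkis \cite{VC} (see \cite{Vap}, Chapter 3). For a uniformly bounded class, they proved that one-sided uniform convergence holds if and only if there are minorants that are arbitrarily close to the class in $L_1(P)$ and have arbitrarily small entropy per observation. That theorem is asymptotic and gives no rate. Our main result is that, for every $n$ and every penalty, the best minorization in Proposition \ref{easy} loses only a numerical constant.

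\begin{theorem}\label{main}
There is a numerical constant $c>0$ with the following property. For every $P$, every $n\ge1$, every countable class $\F\subset L_1(P)$ and every penalty $p$, there is a minorization such that
$$
\E\sup_{f\in\F}\Bigl[c\bigl(P(f-g_f)+\bar R_ng_f\bigr)-p(f)\Bigr]\le\Delta_n(\F,p).
$$
\end{theorem}

Taking $p=0$, we obtain, with numerical constants,
$$
\E\sup_{f\in\F}(P-P_n)f\ \asymp\ \inf_g\Bigl[\sup_{f\in\F}P(f-g_f)+\E\sup_{f\in\F}\bar R_ng_f\Bigr].
$$
This is a necessary and sufficient condition for any prescribed rate of one-sided convergence. The theorem also applies at high confidence levels. For every $p\ge0$ there is a minorization with
\begin{equation}\label{plus}
\E\sup_{f}\Bigl[c\bigl(P(f-g_f)+|\bar R_ng_f|\bigr)-p(f)\Bigr]_+
\le4\,\E\sup_{f}\bigl[(P-P_n)f-p(f)\bigr]_+ .
\end{equation}
If the losses take values in $[0,1]$ and (\ref{bound}) holds with probability $1-\delta$, then the right-hand side is at most $4\delta$.

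The minorants can be described explicitly. Let $\F$ be finite. A \emph{link} consists of a number $s>0$, a finitely supported probability measure $\mu$ on the set of measurable functions $v$ with $|v|\le s$, and probability measures $\mu_f\ll\mu$, $f\in\F$. A \emph{chain} consists of finitely many links $(s_k,\mu_k,\mu_{k,f})$, a function $u_*\in L_1(P)$ and real numbers $a_f$. It assigns to each $f$ an approximation and a cost,
\begin{align*}
u_f&:=u_*+a_f+\sum_k\int v\,d\mu_{k,f}(v),\\
\gamma_f&:=\sum_k\Bigl[\frac{s_k}{n}\KL(\mu_{k,f}\|\mu_k)+\frac1{s_k}\int Pv^2\,d\mu_{k,f}(v)\Bigr],
\end{align*}
where $\KL$ is the relative entropy. This is PAC-Bayesian chaining in the spirit of Audibert and Bousquet \cite{AB}. For $b>0$ put
$$
\Gamma_n(b):=\inf\ \E\max_{f\in\F}\Bigl[b\bigl(\gamma_f+P(f-u_f)_++P_n(u_f-f)_+\bigr)-p(f)\Bigr],
$$
the infimum being over all chains.

\begin{theorem}\label{explicit}
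For every $P$, every $n\ge1$, every finite $\F\subset L_1(P)$ and every penalty $p$,
$$
\Gamma_n(c_0)\le\Delta_n(\F,p)\le\Gamma_n(1),\qquad c_0=10^{-5}.
$$
\end{theorem}

The three terms are nonnegative, and the first two are not random. Thus chaining accounts for all the cancellation that a risk bound can use. For finite classes, the minorants in Theorem \ref{main} are obtained from $f\wedge u_f$, and $c=c_0/2$.

The closest earlier results concern symmetric or positive processes. Bednorz and Lata\l a \cite{BL} characterized the suprema of Bernoulli processes. Bednorz and Martynek \cite{BM} deduced that $\E\sup_f|(P_n-P)f|$ is of the order of the best sum of a chaining term and the supremum of a positive process (see \cite{Tal}, Section 6.8). Park and Pham \cite{PP} analyzed such positive processes. Theorem \ref{explicit} extends the result of \cite{BM} to one-sided suprema, which can be arbitrarily smaller, and to penalties that vary from function to function. For recent upper bounds with such penalties, see \cite{LX}. An essential part of our proof is the Cauchy channel method by which Liu and Zadik \cite{LZ}, following \cite{Zad}, reproved the theorem of \cite{BL}.

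We return to function learning. From now until the end of this section, the functions in $\F$ take values in $[0,1]$ and $0\in\F$. The best remainder in a local bound is
$$
r_n(\lambda):=\E\sup_{f\in\F}\bigl[(1-\lambda)Pf-P_nf\bigr].
$$
For a minorization with $0\le g_f\le f$, define
\begin{gather*}
\psi_g(s):=\sup_{Pf\le s}P(f-g_f)+\E\sup_{Pf\le s}|R_ng_f|,\\
\rho_n(\lambda):=\inf_g\ \sup_{s>0}\bigl[\psi_g(s)-\lambda s\bigr].
\end{gather*}
If $\psi_g$ is concave and $\psi_g(s_*)=\lambda s_*$ with $s_*>0$, then the inner supremum is at most $\lambda s_*$. With $\lambda/2$ in place of $\lambda$, it is at least $\lambda s_*/2$. So $\rho_n$ plays the role of the fixed point in \cite{KP}, optimized over minorants.

\begin{theorem}\label{local}
There is a numerical constant $K$ such that for all $0<\lambda\le1$
$$
r_n(K\lambda)\le K\Bigl(\rho_n(\lambda)+\frac1{n\lambda}\Bigr).
$$
If also $\lambda\ge n^{-1/2}$, then $\rho_n(K\lambda)\le Kr_n(\lambda)$.
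\end{theorem}

The second inequality is informative for small $\lambda$. A large value of $\rho_n$ then produces an estimate whose training error is somewhat smaller than its risk. In the zero-error problem one wants an estimate whose training error is much smaller than its risk. For $B\ge1$, let $\mathcal N_B$ be the set of probability measures $Q$ with $B^{-1}P\le Q\le BP$. For $0\le\kappa<1$, put
$$
\beta_n(\kappa,B):=\sup_{Q\in\mathcal N_B}\E\sup\bigl\{Qf:\ f\in\F,\ Q_nf\le\kappa\,Qf\bigr\},
$$
where $Q_n$ is the empirical measure of a sample from $Q$. This is the largest risk of a consistent estimate when $\kappa=0$, and of a \emph{nearly consistent} one when $\kappa$ is small.

\begin{theorem}\label{zero}
{\rm (i)} For all $0\le\kappa<1$ and $B\ge1$ there are $\lambda,C>0$, depending only on $\kappa$ and $B$, such that
$$
\beta_n(\kappa,B)\le C\bigl(\rho_n(\lambda)+n^{-1}\bigr).
$$
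{\rm (ii)} Let $\F$ consist of indicators. For all $0<\kappa<1$ and $0<\lambda\le1$ there are $B,C\ge1$, depending only on $\kappa$ and $\lambda$, such that for all $N\ge Cn$
$$
\rho_N(\lambda)\le C\bigl(\beta_n(\kappa,B)+n^{-1}\bigr).
$$
\end{theorem}

Part (ii) is a lower bound for every class of concepts and every $P$. The lower bounds of Zhivotovskiy and Hanneke \cite{ZH}, stated in terms of local entropy, concern the worst distribution of the observations.

Part (ii) fails for $\kappa=0$, and one cannot take $B=1$ in it. Indeed, let $P$ be uniform on $[0,1]$. Let $\F$ consist of $0$ and the indicators of the sets $[0,1/2]\cup U$, where $U$ is a finite union of rational intervals. Then $\beta_n(0,B)$ and $\beta_n(1/4,1)$ are exponentially small in $n$, while $r_n(\lambda)\ge1/2-\lambda$. We do not characterize the risk of exactly consistent estimates, and we prove (ii) only for concepts. Also, the best minorization depends on $P$. The theorems identify the best possible bounds, but they do not compute them from the data.

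\medskip
{\bf Example 1. The logarithmic factor for VC-classes.}
For a class of VC-dimension $V$, the bound of \cite{KP} is of order at most $V\log n/n$. Whether the logarithm is needed depends on $P$. Let $\F$ consist of $0$ and the indicators of the points of an $M$-point set, with $P$ uniform. If $M=\lceil2n/\log n\rceil$, some point is missed with probability tending to one, and a consistent estimate has risk of order $\log n/n$. If $M=n$, the minorization $g_f=0$ gives $\rho_n(\lambda)\le1/n$, although $\E\sup_f|R_nf|$ is of order $\log n/(n\log\log n)$. By Theorem \ref{zero}, this is the general picture for nearly consistent estimates: a loss in the local Rademacher bound can always be removed by passing to minorants.

\medskip
{\bf Example 2. Concepts in a cube.}
Let $P$ be Lebesgue measure on $[0,1]^d$. Then $\mathcal N_B$ is the family of densities considered in Example 2 of \cite{KP}. Suppose that there are $e^{H(u)}$ sets such that each error set contains one of them and exceeds it by measure at most $u$. Taking these sets as minorants and using Bernstein's inequality, we get
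$$
\rho_n(\lambda)\le u+K\,\frac{H(u)+1}{n\lambda}.
$$
For $H(u)=O(u^{-\gamma})$ this is the familiar rate $n^{-1/(1+\gamma)}$. The bound survives, with $2u$ in place of its first term, if arbitrary sets of measure at most $u$ are added to the error sets. The Rademacher norm of the class itself may then be of order one. Theorem \ref{zero} shows that the same method gives the right answer for every class of sets, whether or not its bracketing entropy is finite.

\section{Proofs of the main results}

We use the following standard results.
\begin{itemize}
\item The variational inequality $\int\phi\,d\mu'\le\KL(\mu'\|\mu)+\log\int e^\phi d\mu$, and the basic properties of the mutual information $I(\cdot\,;\cdot)$.
\item The minimax theorem \cite{Fan}. Suppose that $\Psi(x,\nu)$ is concave and upper semicontinuous in $\nu$ on a compact convex set, and that every convex combination of the functions $\Psi(x,\cdot)$ dominates one of them. Then $\inf_x\max_\nu\Psi=\max_\nu\inf_x\Psi$.
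\item The theorem of Koml\'os \cite{Kom}: a bounded sequence in $L_1$ has a subsequence whose Ces\`aro means converge almost everywhere.
\item The contraction inequality $\E\sup_gR_n(g_+)\le\E\sup_gR_ng$ (see \cite{LT}, the proof of Theorem 4.12).
\item Talagrand's inequality in the form of \cite{Mas}. For a countable class of $[0,1]$-valued functions with $Pg\le s$, with probability at least $1-e^{-x}$,
\begin{equation}\label{tal}
\sup_g|(P_n-P)g|\le2\,\E\sup_g|(P_n-P)g|+K\Bigl(\sqrt{sx/n}+x/n\Bigr).
\end{equation}
\end{itemize}
The letter $K$ denotes numerical constants. We write $w^+$ and $w^-$ for the positive and negative parts of a function $w$. In the next four lemmas the class is a finite family $(f_j)_{j\in T}$.

\begin{lemma}\label{upper}
If $Z$ is one of $P_n-P$, $P-P_n$, $\bar R_n$, then $\E\max_j[Zu_j-\gamma_j]\le0$ for every chain.
\end{lemma}

{\bf Proof.} For $|v|\le s$, the inequality $e^y\le1+y+y^2$ on $[-1,1]$ gives $\E e^{\pm(v(X_1)-Pv)/s}\le e^{Pv^2/s^2}$. Hence $\phi(v):=nZv/s-nPv^2/s^2$ satisfies $\E e^{\phi(v)}\le1$. For each link, therefore,
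$$
\E\max_j\Bigl[\int\phi\,d\mu_j-\KL(\mu_j\|\mu)\Bigr]\le\E\log\int e^\phi d\mu\le0 .
$$
Multiply by $s/n$ and sum over the links. Finally, $Z$ vanishes on constants and $\E Zu_*=0$. \hfill$\square$

\medskip
The next lemma replaces the contraction principle, which is not available without symmetry. It shows that the positive part of a function cannot hide its negative part.

\begin{lemma}\label{contr}
For all $w_j\in L_1(P)$ and $b_j\in\mathbb R$,
$$
\E\max_j\bigl[b_j+\tfrac12P_nw_j^--2Pw_j^+\bigr]\le\E\max_j\bigl[b_j-P_nw_j\bigr].
$$
\end{lemma}

{\bf Proof.} We may replace one observation at a time, conditionally on the others. So it is enough to treat $n=1$. Let $b_j':=b_j-2Pw_j^+$, let $l$ maximize $b'_j$, and put
$$
m(x):=\max_j[b'_j+w_j^-(x)],\qquad M(x):=\max_j[b_j-w_j(x)].
$$
Taking $j=l$ gives
$$
M(x)\ge b'_l+2Pw_l^+-w_l^+(x).
$$
We also have $M(x)\ge m(x)-w_l^+(x)$. If $m(x)=b'_l$, this follows from the last display. If $m(x)>b'_l$, the maximizer $j$ in $m(x)$ has $w_j(x)<0$, and so $M(x)\ge b_j+w_j^-(x)\ge m(x)$. Averaging the two bounds, we get
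$$
M(x)\ge\tfrac12\bigl(b'_l+m(x)\bigr)+Pw_l^+-w_l^+(x).
$$
The first term is at least $\max_j[b'_j+\frac12w_j^-(x)]$, and the remaining terms have $P$-integral zero. \hfill$\square$

\medskip
Now let $S$ be finite, and assume that $Pf_j=0$ for all $j$. Fix a probability measure $\nu$ on $T$, and write $\nu b:=\sum_j\nu_jb_j$. For a random vector $Z=(Z_j)_{j\in T}$ with finitely many values, define
\begin{equation}\label{dual}
W(Z):=\max\E Z_\theta=\inf_{b\in\mathbb R^T}\Bigl\{\E\max_j(Z_j+b_j)-\nu b\Bigr\}.
\end{equation}
The maximum is over all couplings of $Z$ with an index $\theta$ of law $\nu$, and the equality is linear programming duality. The functional $W$ is monotone, subadditive and positively homogeneous. For nonrandom $b$ we have $W(Z+b)=W(Z)+\nu b$. Such functionals go back to Fernique, and van Handel \cite{vH} used them to compare Gaussian and subgaussian processes with arbitrary shifts. Put
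$$
\Delta:=W\bigl((-P_nf_j)_j\bigr)\ge0,\qquad M:=\max_{j,l,x}|f_j(x)-f_l(x)|.
$$

We consider an auxiliary learning problem with noise. Let $\theta\sim\nu$, the sample, and standard Cauchy variables $\xi_1,\dots,\xi_n$ be independent. For $t>0$ let
$$
Y_i^t:=f_\theta(X_i)+t\xi_i .
$$
Let $\theta_t$ be drawn from the posterior law of $\theta$ given $(X_i,Y_i^t)_{i<n}$, and set
$$
d(t):=\E P\frac{(f_\theta-f_{\theta_t})^2}{t^2+(f_\theta-f_{\theta_t})^2},\qquad
J(t):=I\bigl(\theta;(X_i,Y_i^t)_{i\le n}\bigr).
$$
Liu and Zadik \cite{LZ} bound the corresponding integrals, for a fixed design, by the supremum of a Bernoulli process. We use their interpolation, and show that in a random design the one-sided quantity $\Delta$ suffices.

\begin{lemma}\label{area}
$\displaystyle\int_0^\infty d(t)\,dt\le16\pi\Delta$ \ and \ $\displaystyle\int_0^\infty J(t)\,dt\le3n\int_0^\infty d(t)\,dt$.
\end{lemma}

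{\bf Proof.} Fix $b\in\mathbb R^T$. Let $\eps_i:=\operatorname{sign}\xi_i$ and $A_j:=2nb_j-\sum_if_j(X_i)$. Then
$$
A_j+\sum_i\eps_if_j(X_i)=2nb_j-2\sum_{i:\,\eps_i=-1}f_j(X_i).
$$
Since $Pf_j=0$, the right-hand side is the conditional expectation of $2n(b_j-P_nf_j)$ given the signs and the $X_i$ with $\eps_i=-1$. By Jensen's inequality,
\begin{equation}\label{half}
\E\max_j\Bigl[A_j+\sum_i\eps_if_j(X_i)\Bigr]\le2n\,\E\max_j[b_j-P_nf_j].
\end{equation}
Consider the piecewise linear function
$$
\Phi(t):=\max_j\Bigl[A_j-A_\theta+\sum_i\bigl(t|\xi_i|-|Y_i^t-f_j(X_i)|\bigr)\Bigr].
$$
Taking $j=\theta$ shows that $\Phi\ge0$. For large $t$, the $i$th summand equals $\eps_i(f_j-f_\theta)(X_i)$. Since $\E A_\theta=2n\nu b$ and $\E\eps_if_\theta(X_i)=0$, inequality (\ref{half}) gives
\begin{equation}\label{end}
\E\Phi(\infty)\le2n\Bigl(\E\max_j[b_j-P_nf_j]-\nu b\Bigr).
\end{equation}
The first maximizer $\hat\jmath$ in $\Phi(t)$ is a function of the data $(X_i,Y^t_i)_{i\le n}$ alone. So is $\hat\eps_i:=\operatorname{sign}(Y_i^t-f_{\hat\jmath}(X_i))$. For almost every $t$,
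$$
\Phi'(t)=\sum_i(|\xi_i|-\xi_i\hat\eps_i)=2\sum_i|\xi_i|\,1\{\hat\eps_i\ne\eps_i\}.
$$

We bound the mean of the $n$th summand from below; the same argument applies to the others. Condition on $X_n$ and $(X_i,Y_i^t)_{i<n}$. Then $V:=f_\theta(X_n)/t$ and $V':=f_{\theta_t}(X_n)/t$ are i.i.d., $\xi_n$ is independent of them, and $\hat\eps_n=\sigma(V+\xi_n)$ for some function $\sigma$. Let
$$
e(v):=\E|\xi_n|\,1\{\sigma(v+\xi_n)\ne\eps_n\},\qquad h(x):=\frac{x}{\pi(1+x^2)}.
$$
Suppose that $v'-v=\delta>0$. At each point of $(v,v')$, the guess $\sigma$ is wrong either for $v$ or for $v'$. Hence
$$
e(v)+e(v')\ge\int_{\delta/4}^{3\delta/4}h(x)\wedge h(\delta-x)\,dx\ge\frac{\delta^2}{8\pi(1+\delta^2)}.
$$
Averaging over $V,V'$ and the conditioning, we obtain $2\E|\xi_n|1\{\hat\eps_n\ne\eps_n\}\ge d(t)/(8\pi)$. Therefore $\E\Phi(\infty)\ge\frac n{8\pi}\int_0^\infty d(t)\,dt$. Combining this with (\ref{end}) and minimizing over $b$ proves the first inequality.

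For the second, recall that $\E\log(1+(\xi_1-\delta)^2)=\log(4+\delta^2)$. So two Cauchy laws of scale $t$, with centers $D$ apart, have relative entropy $\log(1+D^2/4t^2)$. In particular, $J(t)\le n\log(1+M^2/4t^2)$, and $J$ is integrable.

Let $\tilde Y_i:=Y_i^t+t\xi'_i$, with new independent Cauchy variables $\xi_i'$. The data $(X,\tilde Y)$ have noise of scale $2t$, so
$$
J(t)-J(2t)=I(\theta;Y^t\mid X,\tilde Y).
$$
Given $(\theta,X,\tilde Y)$, the $Y_i^t$ are independent. Their laws have the form $\Lambda(f_\theta(X_i),\tilde Y_i)$, where $\Lambda(v,y)$ is the law of $v+t\xi_1$ given $v+t\xi_1+t\xi'_1=y$. Draw $\theta^{(i)}$ from the posterior law of $\theta$ given $(X_l,\tilde Y_l)_{l\ne i}$, and put $v_i:=f_{\theta^{(i)}}(X_i)$. Conditional information is at most the mean relative entropy with respect to any reference law that depends only on the conditioning and on independent randomness. Thus
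$$
J(t)-J(2t)\le\sum_i\E\,\KL\bigl(\Lambda(f_\theta(X_i),\tilde Y_i)\,\big\|\,\Lambda(v_i,\tilde Y_i)\bigr).
$$
The noise in $\tilde Y_i$ is independent of $(\theta,X_i,v_i)$. With $D_i:=f_\theta(X_i)-v_i$, the chain rule for relative entropy shows that the $i$th term equals
$$
\E\log\frac{1+D_i^2/4t^2}{1+D_i^2/16t^2}\le\E\frac{3D_i^2}{4t^2+D_i^2}=3d(2t).
$$
Hence $J(t)-J(2t)\le3nd(2t)$, and it remains to integrate over $t$. \hfill$\square$

\medskip
We now build a chain from posterior samples. Stopping it at the first large increment is a standard device; see \cite{Tal} and \cite{LZ}.

\begin{lemma}\label{chain}
For every $\eta>0$ there is a chain with
$$
\sum_j\nu_j\bigl(\gamma_j+P|f_j-u_j|\bigr)\le13800\,\Delta+\eta .
$$
\end{lemma}

{\bf Proof.} By Lemma \ref{area}, the integral of $d+J/n$ is at most $64\pi\Delta$. Averaging over $\sigma\in[1,2]$ with the weight $d\sigma/(\sigma\log2)$, we find $\sigma$ such that
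\begin{equation}\label{grid}
\sum_{t\in\{\sigma2^k:\,k\in\mathbb Z\}}t\bigl(d(t)+J(t)/n\bigr)\le300\Delta .
\end{equation}
Take consecutive points $t_0>t_1>\dots>t_m$ of this grid, with $t_0\ge M$. Let $h_0$ be a fixed member of the family. Let $h_1,\dots,h_m$ be conditionally independent given $\theta$, with $(\theta,h_k)$ distributed as $(\theta,f_{\theta_{t_k}})$. Define the random functions on $S$
$$
e_k:=|f_\theta-h_k|,\qquad H_k:=\frac{t_ke_k^2}{t_k^2+e_k^2},\qquad H:=\sum_{k=0}^mH_k .
$$
Then $\E PH\le\sum_{k\ge1}t_kd(t_k)+M^2/t_0$. For $1\le k\le m$, let
$$
v_k:=(h_k-h_{k-1})\,1\bigl\{|h_l-h_{l-1}|\le t_l\text{ for all }1\le l\le k\bigr\}.
$$
The $k$th link has $s_k=t_k$. Its measure $\mu_k$ is the law of $v_k$, and $\mu_{k,j}$ is the law of $v_k$ given $\theta=j$ (put $\mu_{k,j}=\mu_k$ if $\nu_j=0$). Take $u_*=h_0$ and $a_j=0$.

We first bound the cost. By conditional independence and data processing,
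$$
\sum_j\nu_j\KL(\mu_{k,j}\|\mu_k)=I(\theta;v_k)\le\sum_{1\le l\le k}J(t_l).
$$
Since $(t_k\wedge e_k)^2\le2t_kH_k$, we also have
$$
v_k^2\le2(t_k\wedge e_k)^2+2(t_{k-1}\wedge e_{k-1})^2\le t_k(4H_k+8H_{k-1}).
$$
Summing over $k$ gives
\begin{equation}\label{cost}
\nu\gamma\le\frac2n\sum_{l\ge1}t_lJ(t_l)+12\,\E PH .
\end{equation}

Next fix a point of $S$. Let $\tau\in\{0,\dots,m\}$ be the largest index such that $|h_l-h_{l-1}|\le t_l$ at this point for all $1\le l\le\tau$. Then $h_0+\sum_kv_k=h_\tau$, and $|h_\tau-h_l|\le t_l$ for $l\le\tau$. We claim that
\begin{equation}\label{rem}
e_\tau\le34H+2t_m .
\end{equation}
Suppose that $e_\tau>2t_\tau$. Since $e_\tau\le M\le t_0$, there is $l\le\tau$ with $2t_l<e_\tau\le4t_l$. Then $e_l>t_l$, and so $H_l\ge t_l/2\ge e_\tau/8$.

Suppose that $e_\tau\le2t_\tau$ and $\tau<m$. Then $|h_{\tau+1}-h_\tau|>t_{\tau+1}$, so one of $e_\tau,e_{\tau+1}$ exceeds $t_{\tau+1}/2=t_\tau/4$. Hence $H\ge t_\tau/17\ge e_\tau/34$. In the remaining case $e_\tau\le2t_m$. This proves (\ref{rem}).

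By Jensen's inequality, $\sum_j\nu_jP|f_j-u_j|\le34\,\E PH+2t_m$. Together with (\ref{grid}) and (\ref{cost}), this bounds the sum in the lemma by
$$
46\cdot300\,\Delta+46M^2/t_0+2t_m .
$$
Take $t_0$ large and $t_m$ small. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{explicit}.}
For a chain, put $w_j:=f_j-u_j$ and
$$
Z_j:=\gamma_j+Pw_j^++P_nw_j^- .
$$
Then $(P-P_n)f_j\le[(P-P_n)u_j-\gamma_j]+Z_j$. So the upper bound follows from Lemma \ref{upper}.

For the lower bound, note that both $\Delta_n$ and $\Gamma_n$ are continuous under $L_1(P)$-perturbations of the $f_j$. We may therefore assume that the $f_j$ are simple functions, and then that $S$ is finite. Constants can be absorbed in the numbers $a_j$, so we may also assume that $Pf_j=0$.

Fix $\nu$ and take the chain of Lemma \ref{chain}. By Lemma \ref{upper} and (\ref{dual}), $W((P_n-P)u)\le\nu\gamma$. Since
$$
-P_nw_j=-P_nf_j+(P_n-P)u_j-Pw_j,
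$$
it follows that $W(-P_nw)\le\Delta+\nu\gamma+\nu Pw^-$. Lemma \ref{contr} holds for all $b$, so (\ref{dual}) also gives
$$
\tfrac12W(P_nw^-)-2\nu Pw^+\le W(-P_nw).
$$
Consequently
$$
W(Z)\le2\Delta+3\nu\gamma+5\nu P|w|\le69002\,\Delta+5\eta .
$$
Write $p_j:=p(f_j)$, and consider $\Psi(\text{chain},\nu):=c_0W(Z)-\nu p$. We have shown that for every $\nu$
\begin{equation}\label{eachnu}
\inf_{\rm chains}\Psi\le\Delta-\nu p\le\Delta_n(\F,p).
\end{equation}
On the other hand, $\max_\nu\Psi=\E\max_j[c_0Z_j-p_j]$ for every chain.

By (\ref{dual}), $\Psi$ is concave and upper semicontinuous in $\nu$. If the numbers $s_k,a_j$ and the functions $v,u_*$ of a chain are multiplied by $\alpha>0$, then $u_j$ and $\gamma_j$ are multiplied by $\alpha$. Scale two chains by $\alpha$ and $1-\alpha$, join their links, and add their $u_*$ and $a_j$. The vector $Z$ of the resulting chain is at most the convex combination of the two original vectors. So the minimax theorem applies, and (\ref{eachnu}) gives $\Gamma_n(c_0)\le\Delta_n(\F,p)$. \hfill$\square$

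\medskip
{\bf Proof of Theorem \ref{main}.}
Let $c=c_0/2$, and first let $\F$ be finite. For a chain, put $g_j:=f_j\wedge u_j=u_j-w_j^-$. Then
$$
P(f_j-g_j)+\bar R_ng_j\le[\bar R_nu_j-\gamma_j]+\gamma_j+Pw_j^++(P_n+P)w_j^- .
$$
By convexity and Jensen's inequality, for nonrandom $b$,
$$
\E\max_j[b_j+c(P_n+P)w_j^-]\le\E\max_j[b_j+2cP_nw_j^-].
$$
Lemma \ref{upper} and Theorem \ref{explicit} now give the required inequality, up to an arbitrarily small error.

To remove the error and pass to a countable class $\{f_1,f_2,\dots\}$, we may assume that $\Delta_n:=\Delta_n(\F,p)$ is finite. In terms of $h_j:=f_j-g_j\ge0$, the expression under the supremum is
$$
Z_j(h):=c\bigl[(1+R_n1)Ph_j-R_nh_j+\bar R_nf_j\bigr]-p(f_j).
$$
For each $m$ there is $h^m$ with $\E\max_{j\le m}Z_j(h^m)\le\Delta_n+1/m$. Put $h^m_j=0$ for $j>m$. Since $\E Z_j(h)=cPh_j-p(f_j)$, the numbers $Ph^m_j$ are bounded for each $j$.

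Apply the theorem of Koml\'os on $\mathbb N\times S$, with suitable positive weights on $\mathbb N$. After passing to Ces\`aro means and to subsequences, we have $h_j^m\to h_j$ almost surely and $Ph_j^m\to\alpha_j\ge Ph_j$ for all $j$. By convexity, we still have
$$
\limsup_m\E\max_{j\le k}Z_j(h^m)\le\Delta_n\quad\text{for every }k.
$$
The almost sure limit $Z_j^\infty$ of $Z_j(h^m)$ is at least $Z_j(h)$, because $1+R_n1\ge0$. Moreover, $\E Z_1^\infty=c\alpha_1-p(f_1)=\lim_m\E Z_1(h^m)$. Fatou's lemma, applied to $\max_{j\le k}Z_j(h^m)-Z_1(h^m)\ge0$, gives $\E\max_{j\le k}Z_j(h)\le\Delta_n$. Let $k\to\infty$. \hfill$\square$

\medskip
To obtain (\ref{plus}), adjoin $0$ to the class and set $p(0)=0$. Then $\Delta_n$ equals the expectation on the right of (\ref{plus}). Let $Z_f:=c(P(f-g_f)+\bar R_ng_f)$, with the minorization of Theorem \ref{main}. We have $cP|g_0|=\E Z_0\le\Delta_n$ and
$$
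\sup_f[Z_f-p(f)]\ge Z_0\ge-cP_n|g_0|.
$$
Hence $\E\sup_f[Z_f-p(f)]_+\le2\Delta_n$. By the symmetry of the signs, the absolute value costs another factor $2$.

\medskip
{\bf Proof of Theorem \ref{local}.}
Suppose that $\psi_g(s)\le\rho+\lambda s$ for all $s>0$. By symmetrization and (\ref{tal}), with probability at least $1-e^{-x}$,
$$
\sup_{Pf\le s}(P-P_n)f\le4\psi_g(s)+K\Bigl(\sqrt{\frac{sx}n}+\frac xn\Bigr)\le K\Bigl(\rho+\lambda s+\frac x{n\lambda}\Bigr).
$$
Apply this with $s_k=2^k/(n\lambda^2)$ and with $x+2^k$ in place of $x$, for $k=0,1,\dots$ Note that $2^k/(n\lambda)=\lambda s_k$ and $\sum_ke^{-2^k}<1$. For each $f$, use the least $k$ with $Pf\le s_k$. We conclude that, with probability at least $1-e^{-x}$,
$$
(P-P_n)f\le K\Bigl(\rho+\lambda Pf+\frac{1+x}{n\lambda}\Bigr)\quad\text{for all }f\in\F .
$$
Integration over $x$ gives the first inequality.

For the second, take the minorization of Theorem \ref{main} for $p(f)=\lambda Pf$. Fix $s>0$ and put $b:=(r_n(\lambda)+\lambda s)/c$. Restricting the supremum to $Pf\le s$, we get
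$$
\sup_{Pf\le s}P(f-g_f)\le b,\qquad\E\sup_{Pf\le s}\bar R_ng_f\le b .
$$
We have $R_ng_f=\bar R_ng_f+(R_n1)Pg_f$. Here $|Pg_f|\le s+b$ and $\E|R_n1|\le n^{-1/2}\le\lambda$. Hence $\E\sup_{Pf\le s}R_ng_f\le3b$. The functions $g_f^+$ lie between $0$ and $f$, and $g_0^+=0$. So contraction and symmetry give $\E\sup_{Pf\le s}|R_ng_f^+|\le6b$. Thus $\psi_{g^+}(s)\le7(r_n(\lambda)+\lambda s)/c$ for all $s$. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{zero}.}
(i) Let $Q\in\mathcal N_B$, and mark the quantities defined by $Q$ with a superscript. The law $P$ is a mixture in which $Q$ has weight $1/B$. So, with probability at least $1/2$, a sample of size $\lceil B\rceil n$ from $P$ contains at least $n$ points drawn from this component. The mean norm of an unnormalized Rademacher sum is monotone and subadditive in the set of summands. Also, $Qf\le s$ implies $Pf\le Bs$. These facts give $\psi_g^Q(s)\le4B\psi_g(Bs)$, and therefore $\rho_n^Q(4B^2\lambda)\le4B\rho_n(\lambda)$.

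Take $\lambda=(1-\kappa)/(8KB^2)$, with $K\ge1$ from Theorem \ref{local}. That theorem bounds $r_n^Q((1-\kappa)/2)$ by $C(\rho_n(\lambda)+1/n)$. Finally, $Q_nf\le\kappa Qf$ implies
$$
\tfrac{1-\kappa}2\,Qf\le\bigl(1-\tfrac{1-\kappa}2\bigr)Qf-Q_nf .
$$

(ii) By Theorem \ref{local}, it is enough to prove that for $0<\lambda<1$ and $N\ge C(\kappa,\lambda)n$
\begin{equation}\label{amp}
\frac\lambda4\,r_N(\lambda)\le\beta_n\Bigl(\kappa,\frac{32}{\kappa\lambda}\Bigr)+\frac{e^{-n/4}}\kappa .
\end{equation}
We may assume that $\F$ and $S$ are finite and that $P(x)>0$ for all $x$. Set
$$
\alpha:=\frac{\kappa\lambda}{32},\qquad\omega:=\frac\lambda{16},\qquad
L:=\Bigl\lceil\frac{3072}{\kappa\lambda^3}\Bigr\rceil,\qquad m:=\Bigl\lfloor\frac{\lambda^2N}{48L}\Bigr\rfloor .
$$
Choose $C(\kappa,\lambda)$ so that $\alpha\omega m\ge2n$.

Let $\hat f$ be the first maximizer of $(1-\lambda)Pf-P_Nf$, and put $a:=\E P\hat f$. The estimate $\hat f$ is a symmetric function of $X_1,\dots,X_N$, and
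$$
r_N(\lambda)\le a,\qquad\E\hat f(X_N)\le(1-\lambda)a .
$$
We shall extract a sample from a distribution close to $P$, using mostly points at which $\hat f$ vanishes. To this end we reveal such points until their conditional law stabilizes. Conditioning of this kind is familiar from \cite{RT}, and a related idea is used in \cite{CS}.

\emph{Step 1: the revealed points carry little information.} If $\hat f(X_l)=0$, let $O_l$ be $X_l$ or a blank, according to an independent fair coin. If $\hat f(X_l)=1$, let $O_l$ be a blank. Let $\G_i:=\sigma(O_1,\dots,O_i)$, and for $i\le Lm$ define
$$
y_i(x):=\frac{\mathbb P(X_N=x\mid\G_i)}{P(x)},\qquad
q_i(x):=\frac{\mathbb P(X_N=x,\ \hat f(x)=0\mid\G_i)}{P(x)} .
$$
By symmetry, $X_N$ may be replaced here by any $X_l$ with $l>i$. For each $x$, the sequence $q_i(x)$ is a martingale. Also $0\le q_i\le y_i$ and $\E P(y_i-q_i)\le(1-\lambda)a$.

Given the sample, the $O_l$ are independent. The relative entropy of the law of $O_l$ with respect to a fair choice between $X_l$ and a blank is $\hat f(X_l)\log2$. Since the observations are independent,
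$$
(N-i)\,I(X_N;O_{\le i})\le I(X_{>i};O_{\le i})\le I(X_{>i};O_{\le i}\mid X_{\le i})\le ia\log2 .
$$
Moreover, $I(X_N;O_{\le i})=\E P(y_i\log y_i-y_i+1)\ge\frac12\E P(1-y_i)_+^2$. Since $i\le\lambda^2N/48$, we obtain
\begin{equation}\label{info}
\E P(1-y_i)_+^2\le\lambda^2a/16 .
\end{equation}

\emph{Step 2: a region in which $\hat f$ is often missed.} Let $A_i:=\{q_i\ge\lambda/4\}$. Outside $A_i$ we have
$$
y_i-q_i\ge\hat f\cdot\bigl(1-\lambda/4-(1-y_i)_+\bigr).
$$
By (\ref{info}) and the Cauchy--Schwarz inequality, $\E P[\hat f(1-y_i)_+]\le\lambda a/4$. Hence $(1-\lambda/4)\,\E P(\hat f1_{A_i^c})\le(1-3\lambda/4)a$, which implies
\begin{equation}\label{mass}
\E P(\hat f1_{A_i})\ge\lambda a/2 .
\end{equation}

\emph{Step 3: a stable window.} The numbers $E_i:=\E P(1-q_i)_+^2$ are nondecreasing, by convexity. Since $(1-q_i)_+^2\le2(1-y_i)_+^2+2(y_i-q_i)$, they are at most $3a$. So there is $i\in\{0,m,\dots,(L-1)m\}$ with $E_{i+m}-E_i\le3a/L$. Fix this $i$, put $A:=A_i$, and for $i\le l<i+m$ let
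$$
D_l:=A\cap\{q_l<\lambda/8\}.
$$
On $[0,\lambda/8)$, the function $(1-q)_+^2$ exceeds its tangent at any point of $[\lambda/4,\infty)$ by at least $(\lambda/8)^2$. The martingale property therefore gives $E_l-E_i\ge(\lambda/8)^2\,\E P(D_l)$, whence
\begin{equation}\label{bad}
\E P(D_l)\le\kappa\lambda a/16 .
\end{equation}

\emph{Step 4: the new sample.} Define the $\G_i$-measurable objects
$$
\mu:=(1_A+\alpha1_{A^c})P,\qquad z:=\mu(S)\in[\alpha,1],\qquad Q:=\mu/z\in\mathcal N_{1/\alpha}.
$$
For $l=i,\dots,i+m-1$ we produce at most one point, using new independent randomness each time. Given $\G_l$, the probability that $O_{l+1}=x$ is $q_l(x)P(x)/2$. If $O_{l+1}=x\in A\setminus D_l$, we \emph{keep} $x$ with probability $2\omega/q_l(x)\le1$. Given $\G_l$, the total probability of keeping a point is $k_l:=\omega P(A\setminus D_l)\le\omega$. If no point is kept, we \emph{add} the point $x\in A^c\cup D_l$ with probability $\omega\mu(x)/(1-k_l)$. These probabilities sum to less than one, and with the remaining probability we produce nothing.

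Given $\G_l$ and the earlier random choices, step $l$ produces $x$ with probability $\omega\mu(x)$, for every $x\in S$. Therefore, given $\G_i$, the number $G$ of points produced is binomial with parameters $m$ and $\omega z$. Given $\G_i$ and $G$, the points are i.i.d.\ with law $Q$.

The function $\hat f$ vanishes at all the kept points. Let $U$ be the number of added points at which it equals $1$. By (\ref{bad}),
$$
\E U\le\frac\omega{1-\omega}\sum_l\bigl(\alpha a+\E P(D_l)\bigr)\le\omega m\,\frac{\kappa\lambda a}{10}.
$$
If $G\ge\omega mz/2$, then $G\ge n$, and we select $n$ of the points uniformly at random. Otherwise we draw $n$ new points from $Q$. By Chernoff's bound, the second case has conditional probability at most $e^{-\omega mz/8}\le e^{-n/4}$. Given $\G_i$, the result is an i.i.d.\ sample of size $n$ from $Q$. Its empirical measure satisfies
$$
\E[z\,Q_n\hat f]\le\frac{2\,\E U}{\omega m}+e^{-n/4}\le\frac{\kappa\lambda a}5+e^{-n/4}.
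$$
Since $zQ\hat f\ge P(\hat f1_A)$, inequality (\ref{mass}) yields
$$
\E\bigl[z(\kappa Q\hat f-Q_n\hat f)\bigr]\ge\frac{\kappa\lambda a}4-e^{-n/4}.
$$
Finally, $z\le1$ and
$$
\kappa Q\hat f-Q_n\hat f\le\kappa\sup\{Qf:\ Q_nf\le\kappa Qf\}.
$$
Conditioning on $\G_i$ therefore bounds the last expectation by $\kappa\beta_n(\kappa,1/\alpha)$. Since $a\ge r_N(\lambda)$, this proves (\ref{amp}). \hfill$\square$

\end{document}
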